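\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{A $(10/7+\epsilon)$-Approximation Algorithm for\\ the Joint Replenishment Problem with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Joint Replenishment Problem with Deadlines (JRP-D), retailers must be served within given time periods by orders that pass through a common warehouse. Every order has a fixed cost, plus a cost for each retailer that takes part in it. The goal is to serve all demands as cheaply as possible.

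We give a deterministic polynomial-time $(10/7+\epsilon)$-approximation algorithm for every fixed $\epsilon>0$, where $10/7<1.429$. The best previous ratios were $1.574$ in general and $1.5$ for periods of equal length. The algorithm rounds a new linear-program (LP) relaxation, which describes the joint behavior of the warehouse and each retailer over short stretches of time. We also show that the integrality gap of this relaxation is at least $7/5$. The same bound holds for the standard relaxation, for which the best previous lower bound was $1.245$.
\end{abstract}

\section{Introduction}

The \emph{Joint Replenishment Problem with Deadlines} (JRP-D) asks how to batch the shipments that a supplier sends, through one warehouse, to $m$ retailers. An instance consists of
\begin{itemize}
\item a warehouse cost $\mathsf C\ge0$;
\item a cost $\mathsf c_\rho\ge0$ for each retailer $\rho\in[m]=\{1,\dots,m\}$;
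\item $n$ \emph{demands}, each belonging to one retailer and having a release time $r$ and a deadline $d$.
\end{itemize}
Only the relative order of these times matters, so we take them to be integers in $[U]$, with $U\le 2n$. We identify a demand with its \emph{period} $[r,d]=\{r,\dots,d\}$.

An \emph{order} is placed at some time and is \emph{joined} by some of the retailers. It costs $\mathsf C$, plus $\mathsf c_\rho$ for each retailer $\rho$ that joins. A \emph{schedule} is a set of orders in which every retailer joins an order during each of its periods. We seek a schedule of least cost.

A set of times \emph{hits} a demand if it meets its period. Once the set $T$ of order times is fixed, retailer $\rho$ has to join $\cov_\rho(T)$ orders, where $\cov_\rho(T)$ is the least size of a subset of $T$ that hits all its demands. The earliest-deadline-first rule (EDF) finds such a subset: while some demand is not hit, take one with the earliest deadline $d$ and join the last order at or before $d$.

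\myparagraph{Previous results.}
JRP-D is strongly NP-hard~\cite{BMSV09} and APX-hard~\cite{NS09}. Its approximation ratio went from $2$~\cite{LRS06} to $1.8$~\cite{LRSS08} and then to $5/3$~\cite{NS09}. Bienkowski, Byrka, Chrobak, Dobbs, Nowicki, Sviridenko, \'Swirszcz and Young~\cite{BBC15} reached $1.574$, and $1.5$ when all periods have the same length. To our knowledge neither ratio has been improved since; see also the table in~\cite{SSGS23}.

All these ratios for general periods are measured against the \emph{standard LP}, which minimizes $\mathsf C\sum_t x_t+\sum_{\rho,t}\mathsf c_\rho x_t^\rho$ subject to $x_t\ge x^\rho_t\ge0$ and $\sum_{t\in D}x^\rho_t\ge1$ for each demand $D$ of $\rho$. The algorithm of~\cite{BBC15}, following~\cite{NS09}, spaces the orders by independent random amounts of $x$-mass and bounds the expected ``waste'' of each step of EDF. The same paper shows, with the help of a computer, that the integrality gap of the standard LP is at least $1.245$.

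\myparagraph{Our contributions.}
We obtain the ratio $10/7+\epsilon$ for all instances (Theorem~\ref{thm:upper}). Our relaxation specifies, for each interval of time, a distribution over sets of order times that is compatible with the fractional solution of every retailer. We cut time into segments of bounded $x$-mass and sample the segments independently. Inside a segment a retailer can follow its fractional solution at no loss, so it pays extra only for passing from one segment to the next. Drawing a second sample with probability $3/7$ balances this payment against the warehouse cost.

We also prove that both our relaxation and the standard one have integrality gap at least $7/5$ (Theorem~\ref{thm:lower}). Thus no rounding of our LP can improve the ratio by more than $1/35+\epsilon$. Neither proof uses a computer.

\myparagraph{Other related work.}
When deadlines are replaced by arbitrary waiting costs, the best known ratio is $1.791$~\cite{BBC14}. Approximation schemes exist for stationary demands~\cite{Seg14,NS13}. Cutting the horizon into short pieces is an old idea for such problems~\cite{FT94,NS13}, and~\cite{SSGS23} cuts it according to LP mass in a variant with outliers.

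Several of our other tools are also borrowed. The constraints of our LP are of Balas's disjunctive type~\cite{Bal98}. Lemma~\ref{lem:main} bounds the price of making correlated choices independent, in the spirit of the correlation gap~\cite{ADSY12}. The variable $w$ in Lemma~\ref{lem:light} plays the role of the waste in~\cite{NS09,BBC15}. Lemma~\ref{lem:large} uses the rounding to two neighboring orders from~\cite{LRSS08,NS09}. The lower bound uses an increment argument like that in the regularity lemma for words~\cite{APP13}.

\section{Upper Bound of $10/7+\epsilon$}

Throughout, we write $x(J)=\sum_{t\in J}x_t$, and similarly for other functions of time. Also, $s^+=\max\{s,0\}$.

\myparagraph{The LP relaxation.}
For retailer $\rho$, form a digraph on $\{0,\dots,U+1\}$ with an arc $(t,t')$, $t<t'$, whenever no period of $\rho$ lies strictly between $t$ and $t'$. We identify a path from $0$ to $U+1$ with its set of inner nodes. These \emph{$\rho$-paths} are exactly the sets that hit all demands of $\rho$. A \emph{$\rho$-flow} is a nonnegative flow $f$ from $0$ to $U+1$ in this digraph, and $f(t)$ is the amount passing through $t\in[U]$.

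Fix an integer $K\ge1$. A \emph{configuration} of an interval $J\subseteq[U]$ is either a subset of $J$ with at most $K$ elements or $J$ itself. It is \emph{large} if it has more than $K$ elements. The relaxation $\LP_K$ has nonnegative variables $x_t$ and $p_{J,S}$, and $\rho$-flows $f^\rho$ and $f^{\rho,J,S}$, where $S$ ranges over the configurations of $J$. It minimizes
\[
\mathsf C\,x([U])+\textstyle\sum_\rho \mathsf c_\rho f^\rho([U])
\]
subject to the following constraints, for all $t,\rho,J,S$:
\begin{gather}
x_t\ge f^\rho(t),\label{eq:lp1}\\
\textstyle\sum_S p_{J,S}=1,\qquad \sum_S \min\{|S|,K\}\,p_{J,S}\le x(J),\label{eq:lp2}\\
\textstyle f^\rho=\sum_S f^{\rho,J,S},\qquad f^{\rho,J,S}\text{ has value }p_{J,S}\text{ and avoids }J\setminus S.\label{eq:lp3}
\end{gather}
A schedule with order times $T$ gives a solution of the same cost: for each $J$ use $S=T\cap J$ if this set has at most $K$ elements, and $S=J$ otherwise. The LP has size $mU^{K+O(1)}$.

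Each $f^\rho$ has value $1$, so $x(D)\ge f^\rho(D)\ge1$ for every demand $D$ of $\rho$. In particular, $\LP_K$ is at least as strong as the standard LP. It also follows that every demand is hit by the \emph{grid}
\[
G=\{t:\lfloor x([t])\rfloor>\lfloor x([t-1])\rfloor\}.
\]

\myparagraph{The rounding algorithm.}
Algorithm $\mathsf{Round}_L$ takes an integer $L\ge1$ and a solution of $\LP_K$ with $K=L^2$.
\begin{enumerate}
\item Let $\tau_0=0$. Let $\tau_j$ be the first time with $x([\tau_{j-1}+1,\tau_j])>L$; if there is none, set $\tau_j=U+1$ and stop. The times $\tau_j$ are \emph{boundaries}. The intervals strictly between consecutive boundaries are \emph{segments}.
\item For each nonempty segment $J$, draw a configuration from the distribution $p_{J,\cdot}$. With probability $3/7$, draw a second one. All choices are independent.
\item Let $T^*$ be the union of the boundaries and the drawn configurations. Define $T$ in the same way, but using $G\cap J$ in place of any large configuration drawn for $J$.
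\item Place orders at the times in $T\cap[U]$, and let each retailer join them by EDF.
\end{enumerate}
The boundaries $0$ and $U+1$ lie in no period and serve only to simplify notation. The core of the analysis concerns the idealized set $T^*$.

\begin{lemma}\label{lem:main}
For every retailer $\rho$, $\E[\cov_\rho(T^*)]\le\frac{10}7 f^\rho([U])$.
\end{lemma}

We prove this in Section~\ref{sec:main}. Section~\ref{sec:finish} passes from $T^*$ to $T$ and needs only the statement of the lemma.

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:main}

Fix a retailer $\rho$ that has at least one demand, and write $f=f^\rho$. In this subsection, demands and paths are those of $\rho$. A demand is \emph{inner} if it is contained in a segment, and \emph{outer} otherwise.

Any decomposition of $f$ into paths defines a random path $\pi$. For $t$ in a segment $J$, let $\first(t)$ and $\last(t)$ be the probabilities that $t$ is the first and the last element of $\pi\cap J$. These are sums of arc flows, so they do not depend on the decomposition. Neither does $\E|\pi\cap J|=f(J)$.

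Whenever the algorithm draws $S$ for $J$, we also draw, for the analysis, a path $\pi$ from a decomposition of $f^{\rho,J,S}/p_{J,S}$. By~\eqref{eq:lp3}, $\pi\cap J\subseteq S$, and the unconditional distribution of $\pi$ is a decomposition of $f$. Different draws give independent pairs $(S,\pi)$.

Call $J$ \emph{heavy} if $\first(J)=1$, and \emph{light} otherwise. Every path meets a segment that contains a demand, so inner demands occur only in heavy segments.

\myparagraph{The axis.}
We go through the boundaries and segments in time order and lay out half-open intervals $[\cdot,\cdot)$ one after another, starting from $0$.
\begin{itemize}
\item Each time $t$ of a light segment gets a \emph{cell} of length $\first(t)$.
\item A boundary $\tau$ gets a cell of length $f(\tau)$, taken as $0$ for $\tau\in\{0,U+1\}$. If the segment $J$ just before $\tau$ is light, this cell is lengthened by $f(J)-\first(J)$.
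\item A heavy segment gets an interval of length $1$, which is divided in two ways, both in time order: into \emph{entry cells} of lengths $\first(t)$, and into \emph{exit cells} of lengths $\last(t)$.
\end{itemize}
For a time outside the heavy segments, its one cell is both its entry cell and its exit cell. An empty cell still has a location. The intervals fill an axis $[0,Z)$, where
\begin{equation}\label{eq:Z}
Z=f([U])-\sum_{J\text{ heavy}}(f(J)-1).
\end{equation}
For an outer demand $D=[r,d]$, let $\lo(D)$ be the left end of the exit cell of $r$, and let $\hi(D)$ be the right end of the entry cell of $d$. As the cells are in time order, for every time $t$,
\begin{equation}\label{eq:order}
\begin{aligned}
\lo(D)<\text{right end of the exit cell of }t\quad&\Longrightarrow\quad r\le t,\\
\hi(D)>\text{left end of the entry cell of }t\quad&\Longrightarrow\quad d\ge t.
\end{aligned}
\end{equation}

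\begin{lemma}\label{lem:length}
Every outer demand $D=[r,d]$ satisfies $\hi(D)\ge\lo(D)+1$.
\end{lemma}

\begin{proof}
Give the random path $\pi$ a score, as follows. Count $1$ for each boundary in $\pi\cap D$. For each light segment $J$, count $1$ if $\pi\cap J$ has its first element in $D$, and count $(|\pi\cap J|-1)^+$ if $D$ contains the boundary after $J$. For each heavy segment $J$, count $1$ if $\pi$ meets $J\cap D$.

If a heavy $J$ contains $r$, then $\pi$ meets $J\cap D$ exactly when the last element of $\pi\cap J$ is at least $r$. The case $d\in J$ is symmetric. Hence the expected score is $\hi(D)-\lo(D)$.

The score is always at least $1$. Indeed, $\pi$ has an element $t\in D$, and the claim is clear unless $t$ lies in a light segment $J$ and the first element of $\pi\cap J$ is not in $D$. In that case $|\pi\cap J|\ge2$ and $r\in J$, so $D$ contains the boundary after $J$.
\end{proof}

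\myparagraph{Blocks.}
The interval of each heavy segment is a \emph{heavy block}. Divide the rest of the axis into pieces of length less than $1$: the interval of a light segment is one piece, and the boundary cells are cut arbitrarily. Discard empty pieces. While two adjacent pieces have total length less than $1$, merge them. The resulting pieces are the \emph{light blocks}. We add one \emph{virtual} light block, $[-1,0)$. Thus all light blocks except the virtual one have length less than $1$, and
\begin{equation}\label{eq:adjacent}
\text{any two adjacent blocks have total length at least }1.
\end{equation}

For $z\in[-1,Z)$, let $R(z)$ be the least size of a set that hits
\begin{itemize}
\item all outer demands $D$ with $\lo(D)\le z$, and
\item all inner demands of the heavy blocks that start at or before $z$.
\end{itemize}
The set may use any boundaries, and any times of $T^*$ from segments in the block of $z$ or in earlier blocks. So $R(z)$ is independent of the draws in later blocks, and $R(z)=0$ for $z<0$. It is convenient to normalize its expectation:
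\[
\varphi(z)=\E[R(z)]-\tfrac{22}{21}-\sum_J (f(J)-1),
\]
where the sum is over the heavy segments whose blocks start at or before $z$.

\myparagraph{Two recurrences.}
Let $A$ be a random variable on $[0,1]$ with distribution function
\[
h(s)=1-\tfrac47(1-s)-\tfrac37(1-s)^2=\tfrac17(10s-3s^2).
\]
Note that $h(s)\ge s$, and that the density of $A$ is at least $4/7$. For $u\in[0,1]$ put
\[
W(u)=\E[\min\{A,u\}]=u-\tfrac57u^2+\tfrac17u^3 .
\]

\begin{lemma}\label{lem:light}
Let $z$ lie in a non-virtual light block $[a,b)$, and let $w=\min\{A,b-z\}$. Then
\[
\varphi(z)\le1+\E[\varphi(z-1+w)].
\]
\end{lemma}

\begin{proof}
Consider the boundaries and the times of $T^*$ in the segments of this block. Among those whose cell has its right end above $z$, let $t$ be the earliest. Let $w_0$ be the amount by which the left end of the cell of $t$ exceeds $z$, or $0$ if it does not.

If $z$ lies in a boundary cell, then $w_0=0$. Otherwise $z$ lies in the interval $[a',b')\subseteq[a,b)$ of a light segment $J$. The next boundary cell starts at $b'$, so $w_0\le b'-z\le b-z$. For $0\le s<b'-z$, the times of $J$ whose cells meet $[z,z+s]$ have total $\first$-value at least $s$. Each draw therefore contains one of them with probability at least $s$, which gives $\Pr[w_0>s]\le1-h(s)$.

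Thus $w$ stochastically dominates $w_0$. We couple them so that $w\ge w_0$, with $w$ independent of the earlier blocks.

By Lemma~\ref{lem:length} and~\eqref{eq:order}, $t$ hits every outer demand with $z-1+w<\lo(D)\le z$. The point $z-1+w$ lies in $[a-1,a)$, so the same heavy blocks start at or before it as at or before $z$. Hence $R(z)\le1+R(z-1+w)$. Take expectations.
\end{proof}

Let $\omega$ be the function of period $1$ with $\omega(s)=s(1-s)$ on $[0,1]$. It is subadditive. To see this, take $s,s'\in[0,1]$. If $s+s'\le1$, then $\omega(s)+\omega(s')-\omega(s+s')=2ss'$, and the other case follows on replacing $s,s'$ by $1-s,1-s'$.

Also, $\omega$ increases with the distance to the nearest integer. So its integral over an interval of length $\ell\le1$ is least when the interval is centered at an integer, where it equals $\ell^2/4-\ell^3/12\ge\ell^2/6$.

\begin{lemma}\label{lem:heavy}
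For each heavy block $B=[a,a+1)$ there is a function $\omega_B\ge0$ with
\begin{equation}\label{eq:omega}
\int_I\omega_B\ge |I|^2/6\quad\text{for every interval $I$ of length at most $1$,}
\end{equation}
such that, for all $z\in B$,
\[
\varphi(z)\le\int_{a-1}^a\varphi(y)\,dy+1+(z-a)-\tfrac37\omega_B(z).
\]
\end{lemma}

\begin{proof}
Let $J$ be the segment of $B$, and consider one draw $(S,\pi)$. Let $t_1$ and $t_2$ be the first and last elements of $\pi\cap J$. Choose $y_1$ uniformly in the entry cell of $t_1$, and $y_2$ uniformly in the exit cell of $t_2$. Each of $y_1,y_2$ is then uniform on $B$. We claim that
\[
R(z)\le X:=R(y_1-1)+|\pi\cap J|+\mathbf 1[y_2\le z].
\]
Take an optimal set for $R(y_1-1)$, add $\pi\cap J$, and add the boundary after $J$ if $y_2\le z$. This hits the inner demands of $J$. It also hits those of the earlier heavy blocks, since these blocks start at or before $a-1\le y_1-1$.

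It remains to consider an outer demand $D=[r,d]$ with $y_1-1<\lo(D)\le z$. By Lemma~\ref{lem:length} and~\eqref{eq:order}, $d\ge t_1$. If $r$ precedes $J$, then $t_1\in D$. Otherwise $r\in J$, because $\lo(D)<a+1$. Then $D$ contains the boundary after $J$, and if $y_2>z$ it contains $t_2$, by~\eqref{eq:order}. This proves the claim.

Condition on the draws in earlier blocks. The mean of $X$ is then $\Theta+z$, where
\[
\Theta=\int_{a-1}^aR(y)\,dy+f(J)-a
\]
does not depend on $z$. A second draw gives an independent copy $X'$ of $X$. Since $X$ is a nonnegative integer, with $P_i=\Pr[X>i]$ subadditivity gives
\[
\E[\min\{X,X'\}]=\sum_{i\ge0}P_i^2=\sum_{i\ge0}P_i-\sum_{i\ge0}\omega(P_i)\le\Theta+z-\omega(\Theta+z).
\]
Now remove the conditioning and put $\omega_B(z)=\E[\omega(\Theta+z)]$, which satisfies~\eqref{eq:omega}. We get $\E[R(z)]\le\E[\Theta]+z-\frac37\omega_B(z)$. Normalizing gives the lemma.
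\end{proof}

\myparagraph{Solving the recurrences.}
Put $\alpha=\frac{10}7$ and $\kappa=\frac8{21}$, so that $\alpha=\frac23+2\kappa$. With a light block $B=[a,b)$ we associate the linear function
\[
\Lambda_B(z)=\alpha a+\kappa|B|+\tfrac23(z-a)=\alpha b-\kappa|B|-\tfrac23(b-z),
\]
defined for all real $z$. If $B'$ and $B$ are consecutive light blocks, in this order, then
\begin{equation}\label{eq:jump}
\Lambda_B-\Lambda_{B'}=\kappa(|B|+|B'|).
\end{equation}

\begin{lemma}\label{lem:potential}
Let $z$ lie in a block $B=[a,b)$.
\begin{enumerate}
\item[(a)] If $B$ is heavy, then $\varphi(z)\le\alpha b-\frac17-(b-z)-\frac37\omega_B(z)$.
\item[(b)] If $B$ is light, then $\varphi(z)\le\Lambda_B(z)$. If in addition the preceding block is heavy, then $\varphi(z)\le\Lambda_B(z)-\frac19(1-3|B|)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the blocks, from left to right. On the virtual block, $\varphi(z)=-\frac{22}{21}=\Lambda_B(-1)\le\Lambda_B(z)$. For the other blocks there are three cases.

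\medskip\noindent\underline{Case 1}: $B$ is heavy.
Let $B'=[a',b')$ be an earlier block, and let $0\le\ell\le|B'|$. By induction and~\eqref{eq:omega}, the integral of $\varphi(y)-\alpha y$ over $[b'-\ell,b')$ is at most
\begin{align*}
\int_0^\ell\kappa(2s-|B'|)\,ds&=\kappa\ell(\ell-|B'|)\le0&&\text{if $B'$ is light,}\\
\int_0^\ell\Big(\frac{3s}7-\frac17\Big)ds-\frac37\cdot\frac{\ell^2}6&=\frac{\ell(\ell-1)}7\le0&&\text{if $B'$ is heavy.}
\end{align*}
The interval $[a-1,a)$ is a disjoint union of such right parts of blocks. Hence $\int_{a-1}^a\varphi\le\alpha(a-\frac12)$. Substituting this into Lemma~\ref{lem:heavy} gives (a).

\medskip
In the other two cases $B$ is light. Put $u=b-z$, $w=\min\{A,u\}$ and $y=z-1+w$, so that $\varphi(z)\le1+\E[\varphi(y)]$ by Lemma~\ref{lem:light}. The density of $w$ is at least $4/7$ on $(0,u)$. So~\eqref{eq:omega} gives, for any heavy block $B^*$ and $0\le s\le u$,
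\begin{equation}\label{eq:spread}
\tfrac37\,\E\big[\omega_{B^*}(y)\,\mathbf 1[w<s]\big]\ge\tfrac2{49}s^2 .
\end{equation}

\noindent\underline{Case 2}: $B$ is light and the preceding block is heavy.
That block contains $y$. By (a) and~\eqref{eq:spread},
\[
\varphi(z)\le\alpha a-\tfrac17+(z-a)+W(u)-\tfrac2{49}u^2 .
\]
Since $z-a=|B|-u\ge0$,
\[
\Lambda_B(z)-\varphi(z)\ge\tfrac17+\kappa u+\tfrac1{21}(|B|-u)-W(u)+\tfrac2{49}u^2\ge\tfrac1{147}P(u),
\]
where $P(u)=21-91u+111u^2-21u^3$. With $s=u-\frac12\in[-\frac12,\frac12]$ we have
\[
P(u)=\tfrac58+\tfrac{17}4s+\tfrac{159}2s^2-21s^3\ge\tfrac58+\tfrac{17}4s+69s^2>0.
\]
For $u\le\frac13$ we also have
\[
P(u)-\tfrac{49}3(1-3u)\ge\tfrac{14}3-42u+104u^2>0 .
\]
Both quadratics are positive because their discriminants are negative. Therefore $P(u)/147\ge\frac19(1-3u)^+\ge\frac19(1-3|B|)^+$, which proves (b).

\medskip\noindent\underline{Case 3}: $B$ and the preceding block $B'=[a',a)$ are both light.
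Let $v=u-(|B|+|B'|-1)$, so that $y=a'-v+w$. By~\eqref{eq:adjacent}, $v\le u$, and since $u\le|B|$ we have $v\le1-|B'|$. By~\eqref{eq:jump},
\[
\Lambda_B(z)-\Lambda_{B'}(y)=\kappa(1+u-v)+\tfrac23(1-w).
\]
Consequently,
\begin{equation}\label{eq:case3}
\Lambda_B(z)-\varphi(z)\ge\sigma(u)+\Gamma-\kappa v,
\end{equation}
where $\Gamma=\E[\Lambda_{B'}(y)-\varphi(y)]$ and
\[
\sigma(u)=\kappa(1+u)+\tfrac23(1-W(u))-1=\tfrac1{21}(1-6u+10u^2-2u^3).
\]
The identities
\[
21\sigma(u)=\tfrac1{27}+(u-\tfrac13)^2(\tfrac{26}3-2u),\qquad 42\sigma(u)=5u-2+(2u-1)^2(4-u)
\]
show that $\sigma(u)\ge0$ and $\sigma(u)\ge(5u-2)/42$. We must show that the right side of~\eqref{eq:case3} is nonnegative.

If $v\le0$, then $y\in B'$ always, so $\Gamma\ge0$ and we are done. Suppose $v>0$. Then $|B'|<1$, so some block $B''$ precedes $B'$, and $|B''|\ge1-|B'|\ge v$. Thus $y\in B''$ when $w<v$, which happens with probability $h(v)$. Otherwise $y\in B'$.

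If $B''$ is light, then~\eqref{eq:adjacent} and~\eqref{eq:jump} give $\Gamma\ge\kappa h(v)\ge\kappa v$, and again we are done.

Let $B''$ be heavy. By induction,
\[
\Lambda_{B'}(y)-\varphi(y)\ge
\begin{cases}
\frac17+\kappa|B'|+\frac13(v-w)+\frac37\omega_{B''}(y)&\text{if }w<v,\\[2pt]
\frac19(1-3|B'|)^+&\text{otherwise.}
\end{cases}
\]
We have $\E[(v-w)^+]=\int_0^vh=(5v^2-v^3)/7$. Together with~\eqref{eq:spread} this yields
\[
\Gamma-\kappa v\ge\Big[\,3|B'|\cdot\frac{8h(v)}{63}+(1-3|B'|)^+\cdot\frac{1-h(v)}9\Big]-\frac{26v-32v^2+7v^3}{147}.
\]
The bracket is at least the smaller of $8h(v)/63$ and $(1-h(v))/9$. If the first is the smaller, then
\[
441(\Gamma-\kappa v)\ge2v+72v^2-21v^3\ge0.
\]
If the second is the smaller, we use $\sigma(u)\ge(5v-2)/42$, which holds because $u\ge v$:
\[
441(\sigma(u)+\Gamma-\kappa v)\ge28-\tfrac{191}2v+117v^2-21v^3\ge28-96v+96v^2\ge4 .
\]
This completes the induction.
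\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The retailer has a demand, so $Z\ge1$. Every outer demand has $\lo(D)\le Z-1$, and every heavy block starts at or before $Z-1$. Hence $\cov_\rho(T^*)\le R(Z-1)$.

By Lemma~\ref{lem:potential}, $\varphi(z)-\alpha z$ is at most $\kappa$ on light blocks and at most $\frac27<\kappa$ on heavy ones. Since $\kappa+\frac{22}{21}=\alpha$,
\[
\E[R(Z-1)]\le\alpha Z+\sum_{J\text{ heavy}}(f(J)-1)\le\alpha f([U]).
\]
The last step uses~\eqref{eq:Z} and the fact that $f(J)\ge1$ for heavy $J$.
\end{proof}

\subsection{Large configurations and the final ratio}\label{sec:finish}

\begin{lemma}\label{lem:large}
The set $T$ always hits all demands, and $\E[\cov_\rho(T)]\le(\frac{10}7+\frac5L)f^\rho([U])$ for every retailer $\rho$.
\end{lemma}

\begin{proof}
Call a segment \emph{spoiled} if a large configuration is drawn for it. Each segment has $x(J)\le L$. So, by~\eqref{eq:lp2}, it is spoiled with probability at most $2L/K=2/L$. The sets $T$ and $T^*$ agree outside the spoiled segments.

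The set $T^*$ hits every demand of $\rho$: an outer demand contains a boundary, and an inner one is hit by any configuration drawn for its segment, by~\eqref{eq:lp3}. Run EDF for $\rho$ on $T^*$. Replace each chosen time $t$ that lies in a spoiled segment by the nearest elements of $T$ weakly to its left and weakly to its right. These are no farther from $t$ than the nearest grid times on the same sides. A period containing $t$ also contains a grid time, so it contains one of the two replacements. Thus $\cov_\rho(T)\le\cov_\rho(T^*)+\Delta$, where $\Delta$ is the number of replaced times.

Say that EDF \emph{reaches} $J$ if the deadline in one of its iterations lies in $J$. As boundaries belong to $T^*$, only such iterations choose times in $J$. Whether $J$ is reached depends only on the draws for earlier segments, and at most $\cov_\rho(T^*)$ segments are reached.

If $J$ is spoiled, then $J\subseteq T^*$, so each such iteration chooses the deadline itself. The demands treated in these iterations are pairwise disjoint, and all but the first lie inside $J$. Their number is therefore at most $1+f^\rho(J)$. Hence
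\[
\E[\Delta]\le\frac2L\sum_J\big(\Pr[J\text{ is reached}]+f^\rho(J)\big)\le\frac2L\Big(\frac{10}7+1\Big)f^\rho([U])\le\frac5Lf^\rho([U]),
\]
by Lemma~\ref{lem:main}. A second use of that lemma finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
For every fixed $\epsilon>0$, JRP-D has a deterministic polynomial-time $(10/7+\epsilon)$-approximation algorithm. For $K=\lceil5/\epsilon\rceil^2$, the integrality gap of $\LP_K$ is at most $10/7+\epsilon$.
\end{theorem}

\begin{proof}
Let $L=\lceil5/\epsilon\rceil$. Solve $\LP_K$ and apply $\mathsf{Round}_L$. At most $x([U])/L$ boundaries lie in $[U]$. Since $|G\cap J|\le L\le K$, constraint~\eqref{eq:lp2} shows that one draw for $J$ adds at most $x(J)$ times to $T$ in expectation. The expected number of draws is $10/7$. So the expected number of orders is at most $(\frac{10}7+\frac1L)x([U])$. With Lemma~\ref{lem:large}, the expected cost is at most $10/7+\epsilon$ times the LP value.

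To derandomize, fix the outcomes of the segments one at a time by the method of conditional expectations. Each segment has polynomially many outcomes. For each retailer, the run of EDF is a Markov chain indexed by the segments, whose state is the last time joined. So the required expectations can be computed exactly, in polynomial time, by dynamic programming.
\end{proof}

\section{Lower Bound of $7/5$}

This section proves the following bound.

\begin{theorem}\label{thm:lower}
For every $K$, the integrality gap of $\LP_K$ is at least $7/5$. The same holds for the standard LP.
\end{theorem}

The second statement follows from the first, because $\LP_K$ is the stronger relaxation. Each retailer in the construction links many distant windows of time. Fractionally it pays once per window. To do so integrally, it needs the positions of its orders within successive windows to be non-increasing, and no single schedule can arrange this for most retailers.

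\myparagraph{The instance.}
Fix large integers $N,k,H,M$, and put $Q=Mk^H$. The horizon consists of $k^H$ consecutive \emph{regions}, each with $(M+K+1)N$ times. We view the regions, in order, as the leaves of a complete $k$-ary tree of depth $H$. A \emph{window} is a set of $N$ consecutive times that starts at one of the first $MN$ times of a region. Windows in different regions are separated by more than $KN$ times.

A retailer is given by $k$ windows in distinct regions. List their $kN$ times in increasing order. For any $N$ consecutive entries of the list, the retailer has a demand whose period runs from the first of these entries to the last.

Define a random retailer as follows. Choose a depth uniformly in $\{0,\dots,H-1\}$, and a node $v$ uniformly at that depth. Below each of the $k$ children of $v$, choose a window uniformly and independently. The instance contains every retailer $\rho$ that can arise in this way, with $\mathsf c_\rho=4Q\Pr[\rho]/k$. The warehouse cost is $\mathsf C=1$.

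So that every time is a release time or a deadline, we also add a retailer of cost $0$, whose periods are all the intervals of $N$ times.

\myparagraph{The fractional solution.}
Let $x_t=1/N$ for all $t$. For $i\in[N]$, the $i$-th times of the windows of $\rho$ form a $\rho$-path $\pi_i$ with $k$ elements. Let $f^\rho$ be the average of these $N$ paths. The retailer of cost $0$ uses the residue classes modulo $N$ as its paths.

If $|J|>KN$, put $p_{J,J}=1$. Otherwise choose a residue $\theta$ modulo $N$ uniformly, and let $S=\{t\in J:t\equiv\theta\}$. Then $|S|\le K$ and $\E|S|=x(J)$. Such an interval $J$ meets at most one window of $\rho$. Route $\rho$ along the path $\pi_i$ whose time in that window is congruent to $\theta$, or along a uniformly random $\pi_i$ if there is no such window. Route the retailer of cost $0$ along the class of $\theta$. In every case the path is uniform and avoids $J\setminus S$. So \eqref{eq:lp1}--\eqref{eq:lp3} hold, and the cost is
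\begin{equation}\label{eq:frac}
U/N+4Q=Q\big(5+(K+1)/M\big).
\end{equation}

\myparagraph{Integral solutions.}
Fix a schedule with order times $T$. The \emph{pattern} of a window is the set of those $i\in[N]$ for which its $i$-th time lies in $T$. Every window is a demand period, so patterns are nonempty.

Given patterns $A_1,\dots,A_k$, let $i_1=\max A_1$. Let $i_{j+1}$ be the largest element of $A_{j+1}$ that is at most $i_j$. If there is none, let $i_{j+1}=\max A_{j+1}$ and call this step a \emph{wrap}.

\begin{lemma}\label{lem:wrapcost}
If the windows of $\rho$ have patterns $A_1,\dots,A_k$, then $\cov_\rho(T)$ is at least $k$ plus the number of wraps.
\end{lemma}

\begin{proof}
Add to $T$ all times outside the windows of $\rho$. This cannot increase $\cov_\rho(T)$. Now EDF starts by choosing position $i_1$ of the first window. After it chooses position $i_j$ of window $j$, the next deadline is position $i_j$ of window $j+1$. If there is no wrap, it chooses position $i_{j+1}$ of that window. If there is a wrap, it chooses the time just before window $j+1$. The next demand is then that window itself, and it chooses position $i_{j+1}$.
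\end{proof}

\begin{lemma}\label{lem:wraps}
Let $A_1,\dots,A_k$ be independent copies of a random nonempty set $A\subseteq[N]$ with $\Pr[i\in A]\le\lambda/N$ for all $i$. Then the expected number of wraps is at least
\[
k\Big(\frac{3-\lambda}4-\frac\lambda N\Big)-2 .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the average of the distributions of $i_1,\dots,i_{k-1}$. Since $i_j\in A_j$, we have $\nu(i)\le\lambda/N$. View $[N]$ as a cycle. Walk downwards from $i$ until reaching $A$, and let $d_A(i)$ be the $\nu$-measure of the positions visited outside $A$.

The walk from $i_j$ to $A_{j+1}$ ends at $i_{j+1}$, and it passes from $1$ to $N$ exactly when the step is a wrap. So $d_{A_{j+1}}(i_j)$ equals $\nu([i_j])-\nu([i_{j+1}])$, plus $1$ in the case of a wrap. Hence $\sum_{j<k}d_{A_{j+1}}(i_j)$ is at most the number of wraps plus $1$. As $A_{j+1}$ is independent of $i_j$, the expectation of this sum is $(k-1)\,\E[\sum_i\nu(i)d_A(i)]$.

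Removing $A$ from the cycle leaves at most $|A|$ arcs, of total measure $1-\nu(A)$. An arc of measure $g$ contributes at least $g^2/2$ to $\sum_i\nu(i)d_A(i)$. By the Cauchy--Schwarz inequality,
\[
\sum_i\nu(i)d_A(i)\ge\frac{(1-\nu(A))^2}{2|A|}\ge\frac1{2|A|}-\frac\lambda N\ge\frac{3-|A|}4-\frac\lambda N .
\]
The last step is the inequality $(|A|-1)(|A|-2)\ge0$. Since $\E|A|\le\lambda$, the expected number of wraps is at least $(k-1)(\frac{3-\lambda}4-\frac\lambda N)-1$. This implies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda=|T|/Q$. For a node $v$, let $P_v$ be the distribution of the pattern of a uniformly random window below $v$. Let $\lambda_v$ be the number of order times below $v$, divided by $M$ times the number of regions below $v$. Distinct windows have distinct $i$-th times, so $P_v$ satisfies the hypothesis of Lemma~\ref{lem:wraps} with $\lambda_v$. For the random node $v$ in the definition of the random retailer, $\E[\lambda_v]=\lambda$.

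Along a random path from the root to a leaf, the vectors $P_v\in\mathbb R^{2^N}$ form a martingale of Euclidean norm at most $1$. The expected squared norms of its $H$ increments therefore sum to at most $1$. So, for the random node $v$ and a uniformly random child $v'$,
\[
\E\|P_{v'}-P_v\|_1\le\sqrt{2^N/H}.
\]
Hence the $k$ patterns of the random retailer can be coupled with $k$ independent samples from $P_v$ so that the two sequences differ with probability at most $k\sqrt{2^N/H}$. There are never more than $k$ wraps, so Lemmas~\ref{lem:wrapcost} and~\ref{lem:wraps} give
\[
\frac{\E[\cov_\rho(T)]}k\ge1+\frac{3-\lambda}4-\frac\lambda N-\frac2k-k\sqrt{2^N/H}.
\]
The schedule costs at least $Q\lambda+4Q\,\E[\cov_\rho(T)]/k$. If $\lambda\ge7$, this is at least $7Q$. Otherwise it is at least
\[
Q\Big(7-\frac{28}N-\frac8k-4k\sqrt{2^N/H}\Big).
\]
Choose $N$ and $k$ large, and then $H$ and $M$ large. The ratio of this bound to~\eqref{eq:frac} tends to $7/5$.
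\end{proof}

\section{Final Comments}

For large $K$, the integrality gap of $\LP_K$ lies between $7/5$ and $10/7+\epsilon$, and we do not know its value. The two constants come from similar calculations. In a heavy block, one sample costs a retailer $1/2$ of an extra order on average. Two independent samples cost $1/3$, whereas the lower bound allows for two evenly spaced orders, which cost $1/4$. Negatively correlated samples are thus a natural route to a better ratio.

The gap of the standard LP is now known to lie between $1.4$ and $1.574$. Theorem~\ref{thm:upper} does not lower the second number, because its guarantee is relative to $\LP_K$. For the same reason, our algorithm cannot be substituted directly into the $1.791$-approximation for general waiting costs~\cite{BBC14}, which needs a guarantee relative to the standard LP. It would be interesting to treat waiting costs with configurations directly.

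Finally, Theorem~\ref{thm:lower} concerns only these relaxations. We leave open whether it is NP-hard to approximate JRP-D within a factor below $7/5$.

\end{document}
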